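\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Direct Proof of Intrinsic Contractivity Criteria]
{A Direct Proof of the Intrinsic Contractivity Criteria for Feynman-Kac Semigroups with Infinite Range Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T_t^V)_{t\ge0}$ be the Feynman-Kac semigroup of a symmetric jump process on $\R^d$ with a strictly positive jump kernel and a confining potential $V$. X.\ Chen and J.\ Wang gave criteria for its intrinsic ultracontractivity, supercontractivity and hypercontractivity, using a pointwise lower bound for the ground state and the theory of super Poincar\'e inequalities. We prove their criteria in full without either tool. The hypotheses say that at each point either $V$ is large or the rate of jumping into a fixed ball is not too small. Integrating this alternative along the path gives one scalar differential inequality, from which all three criteria follow. One extra term handles potentials that do not tend to infinity.
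\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Setting and Assumptions}
We work in the setting of Chen and Wang \cite{CW}. Let $J$ be a strictly positive, symmetric, measurable kernel on $\R^d\times\R^d$. Assume that, for some $0<\alpha_1\le\alpha_2<2$ and $\kappa,c_1,c_2>0$,
\begin{equation}\label{small}
c_1|x-y|^{-d-\alpha_1}\le J(x,y)\le c_2|x-y|^{-d-\alpha_2},\qquad 0<|x-y|\le\kappa,
\end{equation}
and
\begin{equation}\label{large}
\Lambda:=\sup_{x\in\R^d}\int_{\{|x-y|>\kappa\}}J(x,y)\,dy<\infty .
\end{equation}
The closure of
$$D(f,f)=\iint\big(f(x)-f(y)\big)^2J(x,y)\,dx\,dy,\qquad f\in C_c^1(\R^d),$$
is a regular Dirichlet form. Its Hunt process $((X_t)_{t\ge0},\Pp^x)$ is conservative, and has a positive symmetric transition density $p(t,x,y)$ that is bounded for each $t>0$; see \cite{BBCK}. As in \cite{CW}, this density is assumed to be continuous in $(x,y)$.

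Let $V\ge0$ be measurable and locally bounded, and suppose that the Lebesgue measure $|\{V\le r\}|$ is finite for every $r>0$. The operators
$$T_t^Vf(x)=\Ee^x\Big[e^{-\int_0^tV(X_\tau)\,d\tau}f(X_t)\Big],\qquad t>0,$$
are symmetric and compact on $L^2(dx)$. We write $\phi_1$ for the ground state, so that $T_t^V\phi_1=e^{-\lambda_1t}\phi_1$ with $\lambda_1>0$. Again as in \cite{CW}, $\phi_1$ is taken to be bounded, continuous and strictly positive. These assumptions stay in force throughout.

\subsection{Previous Work and Motivation}
Put $\mu(dx)=\phi_1^2(x)\,dx$ and
$$\tilde T_t^Vf=e^{\lambda_1t}\phi_1^{-1}\,T_t^V(\phi_1f).$$
Following Davies and Simon \cite{DS}, one calls $(T_t^V)_{t\ge0}$
\begin{itemize}
\item \emph{intrinsically ultracontractive} if $\tilde T_t^V:L^2(\mu)\to L^\infty(\mu)$ is bounded for all $t>0$;
\item \emph{intrinsically supercontractive} if $\tilde T_t^V:L^2(\mu)\to L^q(\mu)$ is bounded for all $q\in(2,\infty)$ and $t>0$;
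\item \emph{intrinsically hypercontractive} if, for each $q\in(2,\infty)$, the latter holds for all large $t$.
\end{itemize}

For L\'evy processes these properties were studied in \cite{KS,KK,KL,KKL}. Those results are sharp, but they concern translation invariant kernels for which one large jump dominates two successive ones. The criteria of \cite{CW} need neither restriction. We know of no other proof of them in this generality; see \cite{BK} for a recent account of the subject.

The proof in \cite{CW} has four stages. First, a pointwise lower bound for $\phi_1$ is derived from the exit time estimate of \cite{BKK}. Second, a local super Poincar\'e inequality is proved. Third, the two are combined and transferred to the Dirichlet form of $(\tilde T_t^V)_{t\ge0}$. Fourth, F.-Y.\ Wang's theorems on super Poincar\'e inequalities \cite[Theorem 3.3.13]{W} give the three conclusions.

Our aim is to show that all four stages can be dropped. Beyond the setting above, we use only optional stopping, the L\'evy system formula and H\"older's inequality. Let $u(t)$ be the discounted Feynman-Kac mass of the paths from $x$ that avoid a fixed ball up to time $t$. With $\beta$ the rate function of \cite{CW}, we show in a few lines that
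\begin{equation}\label{idea}
\int_t^\infty u(\tau)\,d\tau\le\beta^{-1}(r)\,u(t)+C r\phi_1(x)\qquad\text{for all large }r.
\end{equation}
For fixed $x$ this is an ordinary differential inequality, and solving it bounds $T_t^V1(x)$ in terms of $\phi_1(x)$. We never need to know how small $\phi_1(x)$ is.

Several ideas come from earlier work. Reaching a fixed ball by a single jump is the mechanism behind the ground state bounds of Kulczycki and Siudeja \cite{KS} and of \cite{CW}. The reduction to a bound on $T_t^V1$ is the ground state domination of \cite{KK,KL}, and our last step is a variant of \cite[Lemma 2.1]{KKL}. On bounded domains one bounds the mean exit time by the ground state and applies Chebyshev's inequality \cite{Ku,G,KiS}. This is the analogue of \eqref{idea} without the term $\beta^{-1}(r)u(t)$; see also \cite{Kw} for unbounded sets. For diffusions in domains, Aikawa \cite{A} bounds the survival probability under an integral condition by a box argument. Finally, we solve \eqref{idea} by the device of Nash \cite{N}, which is usually applied to $L^2$ norms \cite{C,W}. Our contribution is \eqref{idea} and the observation that it contains all three criteria.

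\subsection{Main Results}
We recall the notation of \cite{CW}. Balls $B(x,r)$ are open, and $\inf\emptyset=\infty$. Let
$$J^*(x)=\begin{cases}\inf_{y-z\in B(x,3/2)}J(y,z),&|x|\ge3,\\ 1,&|x|<3,\end{cases}
\qquad\quad \varphi(x)=\frac{J^*(x)}{1+\sup_{B(x,1)}V},$$
and
$$\alpha(R,s)=\inf\left\{\frac{2}{|B(0,t)|\inf_{B(0,R+t)}\varphi^2}:\ 0<t\le R,\ \
\frac{2\sup_{0<|x-y|\le t}J(x,y)^{-1}}{|B(0,t)|}\le s\right\}.$$
For a non-decreasing function $\Phi$ we set $\Phi^{-1}(r)=\inf\{R\ge0:\Phi(R)\ge r\}$. For a rate function $\beta$ we set $\beta^{-1}(r)=\inf\{s>0:\beta(s)\le r\}$.

\subsubsection{{\bf Regular Potentials}}
The main theorem is \cite[Theorem 1.1]{CW}.

\begin{theorem}[Chen--Wang]\label{thm1}
Let $V(x)\to\infty$ as $|x|\to\infty$. Put $\Phi(R)=\inf_{|x|\ge R}V(x)$ and, for $\delta_1,\delta_2>0$,
$$\beta(s)=\delta_1\,\alpha\left(\Phi^{-1}\Big(\frac4{s\wedge\delta_2}\Big),\frac{s\wedge\delta_2}4\right),\qquad s>0.$$
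In each statement below, the hypothesis is assumed for all values of the constants $\delta_i$.
\begin{enumerate}
\item If $\int_a^\infty\beta^{-1}(r)\,\frac{dr}r<\infty$ for large $a$, then $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive.
\item If $\lim_{s\to0}s\log\beta(s)=0$, then $(T_t^V)_{t\ge0}$ is intrinsically supercontractive.
\item If $\limsup_{s\to0}s\log\beta(s)<\infty$, then $(T_t^V)_{t\ge0}$ is intrinsically hypercontractive.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof uses $\varphi$ only through the inequality $\varphi\le J^*$. The theorem therefore remains true with $J^*$ in place of $\varphi$, and in that form only lower bounds on $V$ enter the criteria. The same applies to Theorem \ref{thm2} below.
\end{remark}

\subsubsection{{\bf Irregular Potentials}}
The argument also gives the companion result \cite[Theorem 1.5]{CW}. For $K>0$ let
$$\Phi_K(R)=\inf_{|x|\ge R,\ V(x)>K}V(x),\qquad \Theta_K(R)=\big|\{x:|x|\ge R,\ V(x)\le K\}\big|.$$

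\begin{theorem}[Chen--Wang]\label{thm2}
Let $d>\alpha_1$, and let $K>0$ be such that $\Phi_K(R)\to\infty$ as $R\to\infty$. For $\delta_1,\dots,\delta_4>0$ put $\Psi_K=\big(1/\Phi_K+\delta_4\Theta_K^{\alpha_1/d}\big)^{-1}$ and
$$\hat\beta(s)=\delta_1\,\alpha\left(\Psi_K^{-1}\Big(\frac8{s\wedge\delta_2}\Big)\vee\delta_3,\frac{s\wedge\delta_2}8\right).$$
Then statements $(1)$--$(3)$ of Theorem $\ref{thm1}$ hold for $\hat\beta$.
\end{theorem}

\begin{remark}
The arXiv text of \cite{CW} has $\wedge\,\delta_3$ where we write $\vee\,\delta_3$. This is a misprint. With the minimum, $\hat\beta(s)$ would grow only polynomially in $1/s$ for the stable process with $V(x)=\log^\lambda(1+|x|)$ and any $\lambda>0$, contrary to \cite[Example 1.4]{CW}.
\end{remark}

Section \ref{sec2} derives and solves the differential inequality. Section \ref{sec3} checks that the hypotheses of the two theorems imply it.

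\section{Some Technical Estimates}\label{sec2}

\subsection{A differential inequality for the surviving mass}
We use the L\'evy system formula \cite[Sections 5.3 and A.3]{FOT}: if $Z\ge0$ is predictable and $F\ge0$ is a Borel function vanishing on the diagonal, then
\begin{equation}\label{levy}
\Ee^x\sum_{t>0}Z_tF(X_{t-},X_t)=2\,\Ee^x\int_0^\infty Z_t\int_{\R^d}F(X_t,y)J(X_t,y)\,dy\,dt.
\end{equation}
It holds for all $x$ outside a fixed Lebesgue null set. We consider only such $x$, which is enough for estimates of $L^q$ norms.

Set
$$B=\{x:|x|\le3\},\qquad \sigma=\inf\{t\ge0:X_t\in B\},\qquad M_t=e^{-t-\int_0^tV(X_\tau)\,d\tau}.$$
The function $J^*$ is upper semicontinuous on $B^c$, and hence Borel there.

\begin{lemma}\label{hit}
There is a constant $C_0>0$ such that $m:=C_0\phi_1$ satisfies
$$\Ee^x[M_\sigma;\sigma<\infty]\le m(x)\qquad\text{and}\qquad \Ee^x\int_0^\sigma M_tJ^*(X_t)\,dt\le m(x).$$
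\end{lemma}

\begin{proof}
Since $T_t^V\phi_1\le\phi_1$, the process $M_t\phi_1(X_t)$ is a non-negative right-continuous supermartingale. As $X_\sigma\in B$ on $\{\sigma<\infty\}$, optional stopping gives
$$\Ee^x[M_\sigma;\sigma<\infty]\le\frac{\phi_1(x)}{\min_B\phi_1}.$$
Now apply \eqref{levy} with $Z_t=M_t\I_{\{t\le\sigma\}}$ and $F(z,y)=\I_{\{|z|>3,\,|y|<3/2\}}$. Only the time $t=\sigma$ can contribute to the sum. Moreover $J(z,y)\ge J^*(z)$ when $F(z,y)=1$, because then $z-y\in B(z,3/2)$. Hence
\[
2|B(0,3/2)|\ \Ee^x\int_0^\sigma M_tJ^*(X_t)\,dt\le\Ee^x[M_\sigma;\sigma<\infty].\qedhere
\]
\end{proof}

For a starting point $x$, which we suppress in the notation, define
$$u(t)=\Ee^x[M_t;t<\sigma],\qquad U(t)=\int_t^\infty u(\tau)\,d\tau.$$
The function $u$ is non-increasing and $u(t)\le e^{-t}$. Thus $U\le1$, $U$ is Lipschitz, and $U'=-u$ almost everywhere.

\begin{proposition}\label{key}
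Let $s,r\ge0$ be such that $1\le sV+rJ^*$ on $B^c$. Then
$$U(t)\le s\,u(t)+r\,m(x),\qquad t\ge0.$$
\end{proposition}

\begin{proof}
Evaluate the hypothesis at $X_\tau$, multiply by $M_\tau$, and integrate over $t<\tau<\sigma$. Since $V(X_\tau)M_\tau\le-\frac{d}{d\tau}M_\tau$ for almost every $\tau$, on $\{t<\sigma\}$ we obtain
$$\int_t^\sigma M_\tau\,d\tau\le sM_t+r\int_0^\sigma M_\tau J^*(X_\tau)\,d\tau.$$
Take expectations over $\{t<\sigma\}$ and use Lemma \ref{hit}.
\end{proof}

\subsection{From the differential inequality to contractivity}

\begin{proposition}\label{solve}
Let $r_0>1$, and let $\gamma:[r_0,\infty)\to[0,\infty)$ be non-increasing. Suppose that, for almost every $x$,
\begin{equation}\label{ode}
U(t)\le\gamma(r)\,u(t)+r\,m(x),\qquad t\ge0,\ r\ge r_0.
\end{equation}
\begin{enumerate}
\item If $\int_{r_0}^\infty\gamma(r)\frac{dr}r<\infty$, then $\tilde T_t^V:L^2(\mu)\to L^\infty(\mu)$ is bounded for all $t>0$.
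\item If $\ell:=\limsup_{r\to\infty}\gamma(r)\log r<\infty$, then $\tilde T_t^V:L^2(\mu)\to L^q(\mu)$ is bounded for all $q\in(2,\infty)$ and $t>4\ell\log(q-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: solving \eqref{ode}.} Fix $t>0$ and $x$, and write $m=m(x)$. Suppose that $a\ge r_0$ satisfies
\begin{equation}\label{choice}
\int_{\{a<r<1/m\}}\gamma(r)\,\frac{dr}r<\frac t4 .
\end{equation}
The function $y=U/(2m)$ is Lipschitz, non-increasing and smaller than $1/m$. We claim that $y(t/2)\le a$. Otherwise, at each time $\tau\in[0,t/2]$ we may take $r=y(\tau)$ in \eqref{ode}. This gives $U\le\gamma(y)u+U/2$, that is, $1/2\le-\gamma(y)y'/y$ almost everywhere on $[0,t/2]$. Integrating, we get
$$\frac t4\le\int_{y(t/2)}^{y(0)}\gamma(r)\,\frac{dr}r,$$
which contradicts \eqref{choice}. Therefore $\frac t2u(t)\le U(t/2)\le2am$. Since $M_t\le M_\sigma$ on $\{\sigma\le t\}$, Lemma \ref{hit} yields
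\begin{equation}\label{mass}
e^{-t}\,T_t^V1(x)=\Ee^xM_t\le u(t)+m\le\Big(1+\frac{4a}t\Big)m.
\end{equation}

\emph{Step 2: choosing $a$.} Put $q=\infty$ and $\theta=0$ in case (1), and $\theta=1/(q-1)$ in case (2). We show that for every $t$ in the stated range
\begin{equation}\label{dom}
T_t^V1\le C\phi_1^{1-\theta}.
\end{equation}
In case (1), a large constant $a$ satisfies \eqref{choice} for all $x$, so \eqref{mass} gives \eqref{dom}.

In case (2), choose $\ell'>\ell$ with $\ell'\log(1/\theta)<t/4$, and then $r_1\ge r_0$ with $\gamma(r)\le\ell'/\log r$ for $r\ge r_1$. Take $a=r_1\vee m^{-\theta}$. If $m\ge1$, the integral in \eqref{choice} vanishes. If $m<1$, it is at most
$$\ell'\int_{m^{-\theta}}^{m^{-1}}\frac{dr}{r\log r}=\ell'\log\frac1\theta<\frac t4 .$$
So \eqref{mass} applies, and \eqref{dom} follows because $\phi_1$ is bounded.

\emph{Step 3: H\"older's inequality.} Let $\varepsilon>0$, $f\in L^2(\mu)$ and $g=T_\varepsilon^V(\phi_1f)$. The operator $T_\varepsilon^V$ is symmetric and sub-Markovian, and its kernel is bounded. It therefore maps $L^2(dx)$ boundedly into $L^2(dx)\cap L^\infty(dx)$, whence $\|g\|_{L^q(dx)}\le C\|f\|_{L^2(\mu)}$.

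If $q=\infty$, then \eqref{dom} gives $|T_t^Vg|\le C\|g\|_\infty\,\phi_1$. If $q<\infty$, then H\"older's inequality, \eqref{dom} and the identity $(1-\theta)(q-1)=q-2$ give
$$|T_t^Vg|^q\le(T_t^V1)^{q-1}\,T_t^V(|g|^q)\le C\phi_1^{q-2}\,T_t^V(|g|^q),$$
so that
$$\int\big|\phi_1^{-1}T_t^Vg\big|^q\,d\mu\le C\int T_t^V(|g|^q)\,dx\le C\int|g|^q\,dx.$$
In both cases $\tilde T_{t+\varepsilon}^V:L^2(\mu)\to L^q(\mu)$ is bounded. This finishes the proof, since $\varepsilon>0$ is arbitrary and the range of $t$ is an open half-line.
\end{proof}

\section{Proofs of Theorems}\label{sec3}

It remains to read off the hypothesis of Proposition \ref{key} from the definition of the rate function.

\begin{proof}[Proof of Theorem $\ref{thm1}$]
Take $\delta_1=|B(0,2\kappa)|$ and $\delta_2=1/\Lambda$. We first check that, for $0<s<\delta_2$ and $r\ge1$,
\begin{equation}\label{unwind}
\delta_1\alpha(R,s)\le r\quad\Longrightarrow\quad rJ^*(x)\ge1\ \text{ for all }|x|\le R.
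\end{equation}
If $t\ge2\kappa$, the annulus $\{\kappa<|y|<t\}$ fills at least half of $B(0,t)$, so \eqref{large} gives
$$|B(0,t)|\inf_{0<|x-y|\le t}J(x,y)\le2\Lambda<2/s.$$
Thus only radii $t<2\kappa$ are admissible in the definition of $\alpha(R,s)$. For $|x|\le R$ it follows that $\delta_1\alpha(R,s)\ge\varphi(x)^{-2}\ge J^*(x)^{-2}$. Hence $\delta_1\alpha(R,s)\le r$ forces $J^*(x)\ge r^{-1/2}\ge1/r$, which proves \eqref{unwind}.

Under each of the three hypotheses $\beta$ is finite somewhere, so we may fix $r_0>1\vee\inf\beta$. Let $r\ge r_0$, let $s$ satisfy $\beta(s)\le r$, and put $R=\Phi^{-1}(4/(s\wedge\delta_2))$. If $|x|\le R$, then $rJ^*(x)\ge1$ by \eqref{unwind}. If $|x|>R$, then $V(x)\ge\Phi(|x|)\ge4/s$. Therefore
$$1\le sV+rJ^*\quad\text{on }\R^d.$$
Applying Proposition \ref{key} and taking the infimum over such $s$, we obtain \eqref{ode} with $\gamma=\beta^{-1}$.

Statement (1) is now Proposition \ref{solve}(1). For the other two, let $L>0$ be any number larger than $\limsup_{s\to0}s\log\beta(s)$. For large $r$ we have $\beta(L/\log r)\le r$, and so $\beta^{-1}(r)\log r\le L$. Hence $\ell=0$ under the hypothesis of (2), and $\ell<\infty$ under that of (3). Both statements follow from Proposition \ref{solve}(2).
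\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm2}$]
Here we need one more standard fact: $p(t,x,y)\le Ct^{-d/\alpha_1}$ for $0<t\le1$. It follows from the lower bound in \eqref{small} through Nash's inequality and \cite[Theorem 2.1]{CKS}; see the proof of \cite[Theorem 1.2]{BBCK}. As $\sup_{x,y}p(t,x,y)$ is non-increasing in $t$, we get $e^{-t}p(t,x,y)\le C't^{-d/\alpha_1}$ for all $t>0$. Since $d>\alpha_1$, for every point $z$ and every Borel set $E$,
\begin{equation}\label{occ}
\Ee^z\int_0^\infty e^{-\tau}\I_E(X_\tau)\,d\tau\le\int_0^\infty1\wedge\big(C'|E|\tau^{-d/\alpha_1}\big)\,d\tau=C_1|E|^{\alpha_1/d}.
\end{equation}

Take $\delta_1,\delta_2$ as before, $\delta_3=1$ and $\delta_4=C_1$, and fix $r_0>1\vee\inf\hat\beta$. Let $r\ge r_0$ and $\hat\beta(s)\le r$. Put
$$R=\Psi_K^{-1}\Big(\frac8{s\wedge\delta_2}\Big)\vee\delta_3,\qquad E=\{x:|x|>R,\ V(x)\le K\}.$$
For every $R'>R$ we have $1/\Phi_K(R')+C_1\Theta_K(R')^{\alpha_1/d}\le s/8$. Consequently $V\ge8/s$ on $\{|x|>R\}\setminus E$, and letting $R'\downarrow R$ gives $C_1|E|^{\alpha_1/d}\le s/8$. Together with \eqref{unwind}, this shows that
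$$1\le\frac s8V+rJ^*+\I_E\quad\text{on }\R^d.$$
Integrate this along the path as in Proposition \ref{key}. There is one new term. By the inequality $M_{t+\tau}\le e^{-\tau}M_t$, the Markov property at time $t$ and \eqref{occ}, it satisfies
$$\Ee^x\Big[\int_t^\sigma M_\tau\I_E(X_\tau)\,d\tau;\ t<\sigma\Big]\le C_1|E|^{\alpha_1/d}\,u(t)\le\frac s8\,u(t).$$
Hence $U(t)\le s\,u(t)+r\,m(x)$, and the infimum over $s$ gives \eqref{ode} with $\gamma=\hat\beta^{-1}$. The last paragraph of the preceding proof now applies to $\hat\beta$.
\end{proof}

\end{document}
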